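\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}

\title[A short proof of Radford's theorem on biproducts]{A short proof of Radford's theorem on biproducts with one proper normal Hopf subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a finite non-abelian simple group $\Gamma$ and an automorphism of prime order $p$, Radford constructed a non-trivial Hopf algebra with exactly one proper normal Hopf subalgebra. We give a short proof of his theorem. A single lemma, read off from the coproduct, reduces it to listing the four normal subgroups of $\Gamma\times\mathbb Z_p$. The same lemma determines all Hopf subalgebras in Radford's general family of biproducts and decides which members are lower solvable. We also give a short proof of his classification of two-dimensional Yetter--Drinfeld Hopf algebras.
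\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A finite-dimensional Hopf algebra is \emph{trivial} if it or its dual is a group algebra. A Hopf subalgebra is \emph{normal} if it is stable under both adjoint actions. Following \cite{MW}, a Hopf algebra $A$ is \emph{lower solvable} if it has a series $k=A_0\subseteq\dots\subseteq A_m=A$ of Hopf subalgebras, each normal in the next, whose factors $A_{i+1}/A_i^+A_{i+1}$ are commutative. It is \emph{lower cosolvable} if it has such a series with cocommutative factors. We write $B\#H$ for a biproduct and reserve $\times$ for direct products.

Radford's paper \cite{R} culminates in the following theorem. All references to \cite{R} are to its arXiv version.

\begin{theorem}[{\cite[Theorem 6]{R}}]\label{A}
Let $\Gamma$ be a finite non-abelian simple group, let $\theta\in\operatorname{Aut}\Gamma$ have prime order $p$, and suppose that $k$ contains a primitive $p$-th root of unity. There is a biproduct $A=k\Gamma\#kG$, with $G$ cyclic of order $p$, such that:
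\begin{enumerate}
\item[(a)] $A$ is non-trivial and cosemisimple. It is semisimple if and only if $\operatorname{char}k\nmid|\Gamma|$.
\item[(b)] The normal Hopf subalgebras of $A$ are $k$, $kG$ and $A$.
\item[(c)] $A/(kG)^+A\cong k\Gamma$ as Hopf algebras, and $A$ is not lower solvable.
\end{enumerate}
\end{theorem}

In \cite{R} semisimplicity is asserted without the condition on the characteristic. The condition is necessary for every biproduct $k\Gamma\#kG$ (Remark \ref{char}), so this correction cannot be avoided. All the other assertions are proved here under exactly Radford's hypotheses.

\subsection*{Previous work}
Radford first decomposes $A$ into matrix coalgebras, finding comatrix bases by Fourier inversion \cite[\S3]{R}. From this and a computation of the antipode on each summand, he deduces that a Hopf subalgebra is spanned by a subgroup of $\Gamma\times G$ \cite[Lemma 2]{R}. He then analyses the adjoint actions \cite[Lemma 3]{R}, attaches four groups and a homomorphism to each Hopf subalgebra, and encloses it between two auxiliary biproducts \cite[Proposition 4]{R}.

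I know of no other proof of Theorem \ref{A} in the literature. The closest general results concern the dual side. Burciu \cite{Bu} classifies the Hopf subalgebras of cocentral abelian extensions, such as $A^*$, over an algebraically closed field, using Skryabin's theorems on coideal subalgebras. Bichon, Neshveyev and Yamashita \cite{BNY} study the related problem of finding the quotients of graded twists. None of these results is used here.

\subsection*{What is new}
Section \ref{main} contains the whole proof of Theorem \ref{A}. The simplification comes from applying the projection $A\to k\Gamma$ to the left leg of the coproduct and the projection $A\to kG$ to the right leg. This shows at once that every subcoalgebra is spanned by group elements. The decomposition into matrix coalgebras, the Fourier inversion, and the auxiliary groups and biproducts are then unnecessary. The construction of $A$ and the formula for its left adjoint action are Radford's. Splitting a coideal into homogeneous components is a standard device, used for instance in \cite{Bu}.

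The other two sections are not needed for Theorem \ref{A}. Section \ref{two} gives a short proof of the other principal result of \cite{R}, the rank two classification \cite[Theorem 1]{R}. Section \ref{general} recovers \cite[Theorems 2, 4 and 5]{R} and strengthens them. It finds all Hopf subalgebras and all normal ones for the entire family, and replaces a sufficient condition for lower solvability by a necessary and sufficient one.

\subsection*{Standard facts used}
Besides Maschke's theorem for groups, we use two facts.

The first is the definition of the biproduct \cite{R85,Ma}. If $B$ is a Hopf algebra in the Yetter--Drinfeld category $\YD{kG}$, then $B\ot kG$ is a Hopf algebra $B\#kG$ containing $kG$ as a Hopf subalgebra. Writing $bg$ for $b\ot g$, with $g\in G$, its structure is
\begin{gather*}
(bg)(b'g')=b(g\cdot b')gg',\qquad \eps(bg)=\eps(b),\\
\Delta(bg)=b_{(1)}b_{(2)(-1)}g\ot b_{(2)(0)}g,\qquad
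S(bg)=S(b_{(-1)}g)S_B(b_{(0)}).
\end{gather*}

The second is the dual Maschke theorem \cite[\S2.4]{Mo}. A Hopf algebra is cosemisimple if it has a linear form $\tau$ with $\tau(1)=1$ and $(\tau\ot\id)\Delta(a)=\tau(a)1$ for all $a$.

\section{Proof of Theorem \ref{A}}\label{main}

\subsection*{The construction}
Let $G=\{u_\lambda:\lambda^p=1\}$ be a copy of the group of $p$-th roots of unity in $k$. The Hopf algebra $B=k\Gamma$ is the direct sum of the eigenspaces $B_\lambda$ of $\theta$. Write $x=\sum_\lambda x_\lambda$ for the corresponding decomposition of $x\in\Gamma$. Since $\eps\theta=\eps$, we have $\eps(x_\lambda)=\delta_{\lambda,1}$.

Make $B$ an object of $\YD{kG}$ by the trivial action and the coaction $b\mapsto u_\lambda\ot b$ for $b\in B_\lambda$. As $\theta$ is a Hopf automorphism, the structure maps of $B$ preserve the grading by eigenvalues. As the action is trivial, the braiding is the ordinary flip. So $B$ is a Hopf algebra in $\YD{kG}$.

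Put $A=B\#kG$. As an algebra, $A$ is the group algebra of $E=\Gamma\times G$. For $x\in\Gamma$ and $g\in G$, the biproduct formulas give
\begin{equation}\label{D}
\Delta(xg)=\sum_\lambda xu_\lambda g\ot x_\lambda g,
\qquad
S(x_\lambda g)=g^{-1}u_\lambda^{-1}S_B(x_\lambda).
\end{equation}

\begin{lemma}
\textup{(i)} Every subcoalgebra $K$ of $A$ is spanned by $K\cap E$.

\textup{(ii)} The left adjoint action of $e\in E$ on $A$ is $a\mapsto eae^{-1}$.
\end{lemma}

\begin{proof}
(i) Define linear maps $q\colon A\to k\Gamma$ and $\pi\colon A\to kG$ by $q(xg)=x$ and $\pi(xg)=g$. Since $\sum x_\lambda=x$ and $\eps(x_\lambda)=\delta_{\lambda,1}$, formula \eqref{D} gives
\begin{equation}\label{P}
(q\ot\id)\Delta(xg)=x\ot xg,\qquad (\id\ot\pi)\Delta(xg)=xg\ot g.
\end{equation}
Let $\sum_{x,g}c_{x,g}\,xg\in K$. The first map in \eqref{P} sends $K$ into $k\Gamma\ot K$, so $\sum_g c_{x,g}\,xg\in K$ for each $x$. The second sends $K$ into $K\ot kG$, so each term $c_{x,g}\,xg$ lies in $K$.

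(ii) The $u_\lambda$ are central, so by \eqref{D} the element $xg$ sends $a$ to
\[
\sum_\lambda xu_\lambda g\,a\,g^{-1}u_\lambda^{-1}S_B(x_\lambda)=xg\,a\,g^{-1}x^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $z\in\Gamma$ with $\theta(z)\ne z$. Then $z_\lambda\neq0$ for some $\lambda\ne1$, so
\begin{equation}\label{Z}
(\pi\ot\id)\Delta(z)=\sum_\lambda u_\lambda\ot z_\lambda\ \notin\ 1\ot A.
\end{equation}

(a) The algebra $A=kE$ is not commutative. It is not cocommutative, by \eqref{Z} and the identity $(\id\ot\pi)\Delta(z)=z\ot1$. Hence $A$ is non-trivial. The hypothesis on roots of unity gives $p\ne0$ in $k$, so by Maschke's theorem $kE$ is semisimple exactly when $\operatorname{char}k\nmid|\Gamma|$.

Let $\tau(a)$ be the coefficient of $1\in E$ in $a$. Then $(\tau\ot\id)\Delta(xg)=\tau(xg)1$: for $x\ne1$ both sides vanish by \eqref{D}, and for $x=1$ we have $\Delta(g)=g\ot g$. So $A$ is cosemisimple.

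(b) By the Lemma, a normal Hopf subalgebra is the span of a subset $L\subseteq E$ that contains $1$ and is closed under products and conjugation. As $E$ is finite, $L$ is a normal subgroup. If $L\supseteq\Gamma$, then $L$ is $\Gamma$ or $E$. Otherwise $[L,\Gamma]\subseteq L\cap\Gamma=1$ by simplicity. Then $L$ lies in the centralizer of $\Gamma$, which is $G$, so $L$ is $1$ or $G$.

By \eqref{Z}, $k\Gamma$ is not a subcoalgebra of $A$. This leaves $k$, $kG$ and $A$. All three are normal, since $kG$ is central.

(c) The map $q$ is a surjective algebra map with kernel $(kG)^+A$, and it is a coalgebra map by \eqref{P}. So $A/(kG)^+A\cong k\Gamma$. By (b), the last proper term of a normal series for $A$ is $k$ or $kG$. The corresponding factor is $A$ or $k\Gamma$, and neither is commutative.
\end{proof}

\begin{remark}\label{char}
Suppose that a biproduct $B\#H$ is semisimple. A left ideal complementary to $\ker\eps$ contains an element $\Lambda$ with $\eps(\Lambda)=1$ and $a\Lambda=\eps(a)\Lambda$ for all $a$. As in \cite[Proposition 3]{R85}, the element $t=(\id\ot\eps)(\Lambda)\in B$ then satisfies $\eps(t)=1$ and $bt=\eps(b)t$ for all $b\in B$.

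For $B=k\Gamma$ this makes $t$ a multiple of $\sum_{x\in\Gamma}x$, so $|\Gamma|\neq0$ in $k$. For example, take $k=\mathbb F_3$, let $\Gamma$ be the alternating group of degree $5$, and let $\theta$ be conjugation by $(12)(34)$. The hypotheses of Theorem \ref{A} hold, but no biproduct $k\Gamma\#kG$ is semisimple.
\end{remark}

\section{Biproducts of rank two}\label{two}

Let $H$ be any Hopf algebra. A one-dimensional module and comodule $kn$ is given by an algebra map $\alpha\colon H\to k$ and a grouplike $y\in H$, through $h\cdot n=\alpha(h)n$ and $n\mapsto y\ot n$. The Yetter--Drinfeld condition for $kn$ reads
\begin{equation}\label{Y}
\alpha(h_{(2)})\,h_{(1)}y=\alpha(h_{(1)})\,yh_{(2)}\qquad(h\in H).
\end{equation}
In the notation of \cite{R}, this is equivalent to $\alpha\rightharpoonup h\leftharpoonup\alpha^{-1}=yhy^{-1}$. For a pair satisfying \eqref{Y}, let $B_{\alpha,y}=k1\oplus kn$ in $\YD{H}$, where $k1$ is the trivial object, $1$ is a grouplike unit, and
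\[
n^2=0,\qquad \Delta(n)=n\ot1+1\ot n,\qquad \eps(n)=0.
\]

\begin{theorem}[{\cite[Theorem 1]{R}}]\label{B}
Let $\operatorname{char}k\ne2$. Up to isomorphism, the two-dimensional Hopf algebras in $\YD{H}$ are exactly $k\mathbb Z_2$, with trivial action and coaction, and the $B_{\alpha,y}$ with $\alpha(y)=-1$.
\end{theorem}

Bulacu and Misurati \cite{BM} have extended this theorem to quasi-Hopf algebras. Radford chooses $n$ by completing a square, and must then eliminate the off-diagonal terms of the action and coaction, axiom by axiom. With the familiar choice $n\in\ker\eps$, these terms never appear.

\begin{proof}
Let $B$ be a two-dimensional Hopf algebra in $\YD{H}$. The unit and counit are morphisms, so $B=k1\oplus V$ in $\YD{H}$, where $V=\ker\eps=kn$. Let $(\alpha,y)$ be the pair describing $V$. The counit axiom gives
\[
\Delta(n)=n\ot1+1\ot n+c\,n\ot n\qquad\text{for some }c\in k.
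\]

Suppose $c\ne0$. The component $V\to V\ot V$ of $\Delta$ is then an isomorphism in $\YD{H}$, so $\alpha*\alpha=\alpha$ and $y^2=y$. Both are invertible, so $\alpha=\eps$ and $y=1$. Thus $B$ is an ordinary Hopf algebra. It has the basis of grouplikes $\{1,1+cn\}$, so it is $k\mathbb Z_2$.

Suppose $c=0$. In the braided tensor product algebra,
\begin{equation}\label{Q}
(n\ot1+1\ot n)^2=n^2\ot1+(1+\alpha(y))\,n\ot n+1\ot n^2.
\end{equation}
The left side is $\Delta(n^2)$, and $n^2$ is primitive because it lies in $V$. Hence $\alpha(y)=-1$. So $y$ acts on $V$ as $-1$, and
\[
-n^2=y\cdot n^2=(y\cdot n)^2=n^2 .
\]
Therefore $n^2=0$ and $B=B_{\alpha,y}$.

Conversely, $k\mathbb Z_2$ with trivial action and coaction is clearly a Hopf algebra in $\YD{H}$. The object $B_{\alpha,y}$ is an algebra and a coalgebra in $\YD{H}$, since its structure maps preserve the degree in $n$, and its counit is multiplicative. If $\alpha(y)=-1$, then \eqref{Q} shows that $\Delta$ respects the only relation $n^2=0$. An antipode is given by $1\mapsto1$, $n\mapsto-n$.
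\end{proof}

In $B_{\alpha,y}$ we have $nt=\eps(t)n$ for every $t$, so there is no element $t$ as in Remark \ref{char}. Hence, for $\operatorname{char}k\ne2$, a semisimple biproduct of rank two over $H$ is $k\mathbb Z_2\ot H$. This is the consequence that Radford applies to Kashina's examples.

\section{The general family}\label{general}

We now take the hypotheses of \cite[Theorem 2]{R}. Let $\Gamma$ and $G$ be arbitrary groups, with $G$ acting on $\Gamma$ by automorphisms, and put $E=\Gamma\rtimes G$. Let $\theta\in\operatorname{Aut}\Gamma$ commute with this action, have finite orbits, and be diagonalizable on $B=k\Gamma$. Let $\lambda\mapsto u_\lambda$ be an isomorphism from the group generated by the eigenvalues of $\theta$ onto a subgroup $U\le G$ that is central in $E$.

Give $B$ this action of $G$ and the coaction of Section \ref{main}. It is an object of $\YD{kG}$, because $G$ preserves each $B_\lambda$ and centralizes $U$. Its structure maps are morphisms, because $G$ and $\theta$ act by Hopf automorphisms. The braiding is the flip, because $U$ acts trivially. So $A=B\#kG$ is a Hopf algebra, equal to $kE$ as an algebra, and \eqref{D} holds. The Lemma holds too: its proof used only \eqref{D}, the values $\eps(x_\lambda)$ and the centrality of $U$.

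Let the $\theta$-orbit of $x\in\Gamma$ have length $r$ and span $V_x$. On $V_x$ the operator $\theta$ is diagonalizable, with minimal polynomial $T^r-1$ and cyclic vector $x$. So $k$ has $r$ distinct $r$-th roots of unity, and the $x_\lambda$ with $\lambda^r=1$ form a basis of $V_x$. Put $U_r=\{u_\lambda:\lambda^r=1\}$. The \emph{block} of $xg$ is the set
\[
\{\theta^i(x)\,u\,g:\ 0\le i<r,\ u\in U_r\},
\]
which has $r^2$ elements. The blocks partition $E$, and an orbit of length $r$ gives $[G:U_r]$ of them. Call a subset of $E$ \emph{saturated} if it is a union of blocks.

\begin{theorem}\label{C}
\begin{enumerate}
\item[(a)] The subcoalgebras of $A$ are the spans of the saturated subsets. A block with $r^2$ elements spans a copy of $M_r(k)^*$, so $A$ is cosemisimple. Moreover $S^2=\id$.
\item[(b)] The Hopf subalgebras of $A$ are the $kL$ with $L$ a saturated subgroup of $E$. For saturated subgroups $L\le M$, the Hopf subalgebra $kL$ is normal in $kM$ if and only if $L\trianglelefteq M$. The factor is then $k[M/L]$ as an algebra.
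\item[(c)] $A$ is lower cosolvable. It is lower solvable if and only if $\Gamma$ and $G$ are solvable.
\end{enumerate}
\end{theorem}

Part (a) recovers \cite[Theorem 2]{R}, and cosolvability is \cite[Theorem 5]{R}. Radford studies arbitrary Hopf subalgebras when $G$ is abelian and acts trivially. He proves lower solvability when $G$ is abelian and $\Gamma$ is solvable \cite[Theorem 4]{R}.

\begin{proof}
(a) By \eqref{D}, the span $C$ of the block of $xg$ is a subcoalgebra. In the formula for $\Delta(xg)$, summed over $\lambda^r=1$, the left factors are linearly independent, and so are the right factors. A subcoalgebra containing $xg$ therefore contains all of them, and so contains $xU_rg$ and $V_xg$. Repeating this for the elements of $xU_rg$ shows that it contains $C$. With the Lemma, this proves the first assertion and shows that $C$ is simple.

Now $V_xg$ is a $C$-comodule of dimension $r$. The simple algebra $C^*$ has dimension $r^2$ and acts faithfully on it, so $C^*\cong M_r(k)$.

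Finally, $S^2$ is an algebra map fixing $G$. For $b\in B_\lambda$ we have $S(b)=S_B(b)u_\lambda^{-1}$ with $S_B(b)\in B_\lambda$, so $S^2(b)=u_\lambda u_\lambda^{-1}S_B^2(b)=b$.

(b) For a block $X$, formula \eqref{D} gives $S(kX)\subseteq k[X^{-1}]$. Equality holds because $S$ is injective and $X$ is finite. So the span of a saturated set $L$ is a Hopf subalgebra exactly when $L$ is a subgroup.

By the Lemma, $kL$ is stable under the left adjoint action of $kM$ exactly when $L\trianglelefteq M$. Stability under the right adjoint action follows as usual: $S$ is bijective on $kL$ and $kM$, and carries the left adjoint action of $h$ on $a$ to the right adjoint action of $S(h)$ on $S(a)$. Since $\eps=1$ on $E$, the ideal $(kL)^+kM$ is the kernel of $kM\to k[M/L]$.

(c) The Hopf subalgebra $kU$ is a central group algebra. Setting every $u_\lambda$ equal to $1$ in \eqref{D} shows that $A/(kU)^+A$ is the group Hopf algebra $k[E/U]$. So the series $k\subseteq kU\subseteq A$ has cocommutative factors.

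By (b), $A$ is lower solvable exactly when $E$ has a subnormal series of saturated subgroups with abelian factors. This forces $E$ to be solvable. Conversely, let $E$ be solvable, with derived series $E^{(i)}$, and extend $\theta$ to the automorphism $xg\mapsto\theta(x)g$ of $E$. Each subgroup $UE^{(i)}$ is $\theta$-stable and contains $U$, so it is saturated. Thus
\[
E\supseteq UE^{(1)}\supseteq UE^{(2)}\supseteq\dots\supseteq U\supseteq1
\]
is a series of the required kind. Finally, $E$ is solvable exactly when $\Gamma$ and $G$ are.
\end{proof}

\end{document}
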